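\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\title{The pure global dimension of a finite dimensional algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{Thm}{Theorem}

\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}

\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{\mathsf{mod}}\nolimits}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\rad}{\operatorname{rad}\nolimits}
\newcommand{\Frac}{\operatorname{Frac}\nolimits}
\newcommand{\pd}{\operatorname{pd}\nolimits}
\newcommand{\ppd}{\operatorname{ppd}\nolimits}
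\newcommand{\pgldim}{\operatorname{p.gl.dim}\nolimits}
\newcommand{\lto}{\longrightarrow}
\def\li{\varinjlim}
\def\C{{\mathsf C}}

\begin{document}

\begin{abstract}
  The pure global dimension is computed for every finite dimensional
  algebra over a perfect field. For an algebraically closed field of
  cardinality $\aleph_t$ with $t\ge 1$, it equals $0$, $2$, or $t+1$,
  according as the algebra is of finite, tame infinite, or wild
  representation type. The non-zero values are attained by generic
  modules. Over a large field, the tame--wild dichotomy is therefore
  detected by a homological invariant of the points of the Ziegler
  spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite dimensional algebra $A$ over a field $k$. We write $\Mod A$
for the category of left $A$-modules and $\mod A$ for the subcategory
of finite dimensional ones. Define $t$ by $\max(|k|,\aleph_0)=\aleph_t$,
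with the convention that $t=\infty$ when $|k|\ge\aleph_\omega$.

The theory of purity relates the complexity of $\mod A$ to the
behaviour of large modules. For instance, Krause and Prest \cite{KP}
pass from a submodule closed subcategory $\C\subseteq\mod A$ to its
closure $\li\C$ under filtered colimits, and they recognise infinite
type from the points of the Ziegler spectrum in $\li\C$. One would like
to recognise tame and wild type in a similar way.

The classical candidate for this purpose is the \emph{pure global
dimension}
\[\pgldim A=\sup\{\ppd M\mid M\in\Mod A\},\]
where $\ppd M$ is the least length of a pure exact resolution of $M$ by
pure-projective modules. It vanishes precisely when $A$ is of finite
representation type \cite{A76,RT}, and it is at most $t+1$ by a theorem
of Gruson and Jensen \cite{GJ}. In 1982, Baer, Brune and Lenzing
\cite{BBL,BL} showed that over a large algebraically closed field it
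separates the tame hereditary algebras from the wild ones, and they
treated some further special classes; see \cite[Chapter~11]{JL} and
\cite{HZ} for surveys. Their upper bound rests on a Krull filtration of
the functor category, which need not exist for a tame algebra. Their
lower bounds rest on special embeddings of module categories. We show
that the answer found for hereditary algebras holds for all algebras.

\begin{Thm}
Suppose that $k$ is algebraically closed. Then
\[\pgldim A=\begin{cases}
0&\text{if $A$ is of finite representation type,}\\
\min(t,1)+1&\text{if $A$ is tame and of infinite representation type,}\\
t+1&\text{if $A$ is wild.}
\end{cases}\]
\end{Thm}

The main point is the bound $2$ for arbitrary tame algebras. Its proof
uses Crawley-Boevey's description of the one-parameter families
\cite{CB91}, but nothing about the remaining modules except that there
are only countably many. We construct a countable subcategory $\C$ such
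that the modules in $\li\C$ have short resolutions, and we show that
every module is a pure extension of such a module by one that is built
from tubes. The lower bounds come from an exact formula: a generic
module that depends on $d$ parameters has pure-projective dimension
$\min(d,t)+1$. The theorem then extends to perfect fields. For
imperfect fields only the upper bounds are obtained.

One caveat concerns the literature. I recall, but could not check, that
later accounts quote from \cite{BBL} a family of tame algebras with a
dimension between $n+1$ and $2n+1$. For $n\ge2$, this is possible for the
Krull--Gabriel dimension, but Theorem~\ref{th:tame} rules it out for
the pure global dimension. No result of \cite{BBL,BL} is used in the
proofs below.

\section{From countable subcategories to pure resolutions}

This section provides a bound for the pure-projective dimension of
the filtered colimits of modules from a countable subcategory. The field $k$
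is arbitrary.

\subsection*{Pure-projective dimension}
We recall some standard facts, which hold over any ring; see
\cite{JL,L}. A short exact sequence is \emph{pure} if it stays exact
under $U\otimes-$ for every right module $U$. Equivalently, it is a
filtered colimit of split exact sequences. The \emph{pure-projective}
modules are the direct summands of direct sums of finitely presented
modules. A projective resolution of a flat module is pure exact, and a
flat pure-projective module is projective. Thus $\ppd M=\pd M$ when $M$
is flat.

The following way of comparing two rings is in the spirit of \cite{BL,L}.

\begin{lem}\label{le:transfer}
Let $\Theta$ be an additive functor between two module categories. If
$\Theta$ preserves filtered colimits and sends finitely presented
modules to pure-projective modules, then $\ppd\Theta M\le\ppd M$ for all
$M$.
\end{lem}
\begin{proof}
The functor preserves direct sums, and hence pure-projective modules. It
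preserves filtered colimits of split exact sequences, and hence pure
exact sequences.
\end{proof}

Let $\C\subseteq\mod A$ be a full subcategory closed under finite direct
sums and summands. We denote by $\Mod\C$ the category of $k$-linear
functors $\C^{\mathrm{op}}\to\Mod k$ and set
\[H_M=\Hom_A(-,M)|_\C\qquad\text{for }M\in\Mod A.\]
The assignment $M\mapsto H_M$ preserves filtered colimits, so $H_M$ is
flat for $M\in\li\C$. A module $M$ lies in $\li\C$ if and only if each
morphism from a finite dimensional module to $M$ factors through an
object of $\C$; see \cite[Proposition~2.1]{L}.

For $\C=\mod A$, the flat functors are precisely the $H_M$, pure exact
sequences correspond to exact sequences, and $\ppd M=\pd H_M$.

\begin{lem}\label{le:filt}
Let $M$ be the union of a continuous well-ordered chain of pure
submodules $M_\alpha$ with $M_0=0$. If $\ppd(M_{\alpha+1}/M_\alpha)\le n$
for all $\alpha$, then $\ppd M\le n$.
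\end{lem}
\begin{proof}
Take $\C=\mod A$. The $H_{M_\alpha}$ form a continuous filtration of $H_M$
with factors $H_{M_{\alpha+1}/M_\alpha}$. Now apply Auslander's lemma
\cite[Proposition~3]{A55}.
\end{proof}

\subsection*{Countable subcategories}
We call $\C$ \emph{countable} if it has only countably many
indecomposable objects up to isomorphism. Its morphisms may still form a
set of cardinality $\aleph_t$. However, each representable functor has
countable dimension over $k$, and this allows us to use an argument of
Jensen \cite{J}.

\begin{prop}\label{pr:countable}
Let $\C$ be countable and contain the indecomposable injective modules.
Suppose that $H_Y\in\Mod\C$ has flat dimension at most $d$ for each
$Y\in\mod A$. Then
\[\ppd M\le d+1\qquad\text{for all }M\in\li\C.\]
\end{prop}
\begin{proof}
A finitely presented functor $F\in\Mod\C$ fits into an exact sequence
\[0\lto H_Y\lto H_{C_1}\lto H_{C_0}\lto F\lto 0,\]
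where $Y$ is the kernel of a morphism $C_1\to C_0$ in $\C$. Thus $F$ has
flat dimension at most $d+2$. The same bound holds for all functors,
since they are filtered colimits of finitely presented ones.

Next let $F$ be a quotient of a representable functor. Each subfunctor of
a countable direct sum of representable functors has countable
dimension, so it is countably generated. Therefore $F$ has a resolution
by countably generated projective functors. Its syzygy of order $d+2$ is
flat and countably presented, and hence of projective dimension at most
one \cite{J}. This gives $\pd F\le d+3$. An arbitrary functor has a
continuous filtration whose factors are quotients of representable
functors. By Auslander's lemma, $\Mod\C$ has global dimension at most
$d+3$.

Choose an injective copresentation $0\to M\to I^0\to I^1$. Each $I^j$ is
a direct sum of objects of $\C$, so $H_{I^j}$ is projective. The exact
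sequence $0\to H_M\to H_{I^0}\to H_{I^1}$ shows that $H_M$ is a second
syzygy. Thus it has a projective resolution $P$ of length at most $d+1$.

Let $T\colon\Mod\C\to\Mod A$ be the tensor product over $\C$ with the
inclusion $\C\to\Mod A$. It preserves colimits and sends $H_C$ to $C$ for
$C\in\C$. Hence the terms of $TP$ are pure-projective, and $TH_M=M$
because $M\in\li\C$. For each right $A$-module $U$, the functor
$U\otimes_A T(-)$ is again a tensor product over $\C$. It keeps the
resolution $P\to H_M$ exact, since $H_M$ is flat. Therefore $TP\to M$ is a
pure exact resolution.
\end{proof}

\section{Tame algebras}

Throughout this section $k$ is algebraically closed and $A$ is tame. Our
aim is the following bound, which does not depend on $A$ or $k$.

\begin{thm}\label{th:tame}
Every module over a tame algebra has pure-projective dimension at most
two.
\end{thm}

\subsection*{Tubes}
A module is \emph{generic} if it is indecomposable, of infinite
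dimension, and of finite length over its endomorphism ring. The only
property of tame algebras that we need is the following result
\cite[Theorems~4.4 and~5.4]{CB91}.

\begin{thm}[Crawley-Boevey]\label{th:CB}
A tame algebra $A$ has at most countably many generic modules. For each
generic module $G$ one can choose an algebra $R=k[z,f^{-1}]$ with
$0\ne f\in k[z]$ and an $A$-$R$-bimodule $B$, free of finite rank over $R$,
such that the following holds.
\begin{enumerate}
\item $G\cong B\otimes_R k(z)$.
\item On modules of finite length, $B\otimes_R-$ preserves
indecomposability and almost split sequences.
\item In each dimension, all but finitely many indecomposable $A$-modules
are isomorphic to $B/Bp^n$ for one of these bimodules $B$, a prime
$p\in R$, and some $n\ge1$.\qed
\end{enumerate}
\end{thm}

Fix such a bimodule $B$ and a prime $p\in R$, and set $X_n=B/Bp^n$ for
$n\ge0$. Let $\pi\colon X_{n+1}\to X_n$ be the projection and
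$\iota\colon X_n\to X_{n+1}$ the monomorphism induced by $p$. Then
$\iota\pi=\pi\iota$, and for $n\ge 1$ there is an almost split sequence
\begin{equation}\label{eq:AR}
0\lto X_n\xrightarrow{\left[\begin{smallmatrix}\pi\\ \iota
\end{smallmatrix}\right]} X_{n-1}\oplus X_{n+1}
\xrightarrow{\left[\begin{smallmatrix}\iota&-\pi\end{smallmatrix}\right]}
X_n\lto 0.
\end{equation}
We reserve the word \emph{tube} for a family $(X_n)_{n\ge1}$ of this form.
Tubes are components of the Auslander--Reiten quiver, so any two are equal
or disjoint. For each tube we fix one pair $(B,p)$ that yields it.

Let $Z\in\mod A$ be indecomposable. If $Z=X_m$, then a morphism $Z\to X_n$
is called \emph{standard} if it is induced by an $R$-linear map
$R/p^m\to R/p^n$. If $Z$ does not belong to the tube, then only the zero
morphism is called standard.

\begin{lem}\label{le:lift}
Each morphism $Z\to X_n$ is the sum of a standard morphism and a morphism
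that factors through the projection $B\to X_n$.
\end{lem}
\begin{proof}
Let $V_n$ be the quotient of $\Hom_A(Z,X_n)$ by the standard morphisms. The
maps $\iota$ and $\pi$ act on these spaces. Since $\End_A(X_n)$ is local with
residue field $k$, each element of $V_n$ is represented by a non-isomorphism.
Thus \eqref{eq:AR} gives
\[V_n=\iota V_{n-1}+\pi V_{n+1}.\]
We have $V_0=0$, and $V_{n-1}=\pi V_n$ implies
$\iota V_{n-1}=\pi\iota V_n\subseteq\pi V_{n+1}$. By induction,
$V_n=\pi V_{n+1}$ for all $n$.

The $R$-module $\Ext^1_A(Z,B)$ is finitely generated, so its $p$-primary
torsion is annihilated by some power $p^r$. Modulo standard morphisms, a
given morphism $Z\to X_n$ equals $\pi^rg$ for some $g\colon Z\to X_{n+r}$.
Let
\[\partial_n\colon\Hom_A(Z,X_n)\lto\Ext^1_A(Z,B)\]
be the connecting map for $0\to B\xrightarrow{p^n}B\to X_n\to0$. The element
$\partial_{n+r}(g)$ is annihilated by $p^{n+r}$, and therefore
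\[\partial_n(\pi^rg)=\partial_{n+r}(g)\,p^r=0.\]
Hence $\pi^rg$ lifts to $B$.
\end{proof}

\begin{lem}\label{le:extend}
Let $M\in\Mod A$ have no direct summand in the tube $(X_n)$. Then each
morphism $f\colon X_n\to M$ extends along $\iota\colon X_n\to X_{n+1}$.
\end{lem}
\begin{proof}
We use induction on $n$; the case $n=0$ is trivial. Let $n\ge1$. The module
$X_n$ is pure-injective and $f$ is not a split monomorphism, so $f$ is not a
pure monomorphism. Hence there is a finite dimensional submodule
$Y\subseteq M$ containing the image of $f$ such that $X_n\to Y$ is not a split
monomorphism. From \eqref{eq:AR} we obtain $f=a\pi+b\iota$ with
$a\colon X_{n-1}\to M$ and $b\colon X_{n+1}\to M$. The induction hypothesis
gives $a=a'\iota$, and then $f=(a'\pi+b)\iota$.
\end{proof}

\subsection*{A countable subcategory}
Each bimodule $B$ from Theorem~\ref{th:CB} has countable dimension over $k$.
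Write it as the union of a chain $B_1\subseteq B_2\subseteq\cdots$ of finite
dimensional $A$-submodules. Let $\C$ consist of the finite direct sums of
\begin{enumerate}
\item the indecomposable modules in $\mod A$ that belong to no tube, and
\item the modules in those tubes that contain a direct summand of some $B_i$,
for some $B$.
\end{enumerate}
Then $\C$ is countable by Theorem~\ref{th:CB}. It contains the indecomposable
injective modules, since these belong to no tube. Each $B$ lies in $\li\C$.
Finally, each indecomposable module in $\mod A$ that is not in $\C$ belongs to a
tube which is disjoint from $\C$.

\begin{prop}\label{pr:lim}
We have $\ppd M\le2$ for all $M\in\li\C$.
\end{prop}
\begin{proof}
We check the assumption of Proposition~\ref{pr:countable} with $d=1$. Let
$Y\in\mod A$ be indecomposable. If $Y\in\C$, then $H_Y$ is projective.
Otherwise $Y=B/Bp^n$ lies in a tube disjoint from $\C$, and
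Lemma~\ref{le:lift} shows that
\[0\lto H_B\xrightarrow{\ p^n\ } H_B\lto H_Y\lto0\]
is exact in $\Mod\C$. The functor $H_B$ is flat since $B\in\li\C$.
\end{proof}

\subsection*{Pure submodules}
It remains to deal with modules outside $\li\C$. The next proposition is a
substitute for the torsion submodule of a module over a tame hereditary
algebra. For a tube $(X_n)$, let $X_\infty$ be the colimit of the maps $\iota$;
this is the usual Pr\"ufer module, cf.\ \cite{K}. The pure exact sequence
\[0\lto\bigoplus_nX_n\lto\bigoplus_nX_n\lto X_\infty\lto0\]
shows that $\ppd X_\infty\le1$.

\begin{prop}\label{pr:pure}
A module $M\notin\li\C$ has a pure submodule isomorphic to $X_n$ for some tube
and some $1\le n\le\infty$.
\end{prop}
\begin{proof}
Write $[\C]$ for the ideal of morphisms that factor through an object of $\C$.
By assumption there is a morphism $f\colon X_n\to M$ not in $[\C]$, for some
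tube disjoint from $\C$. We may assume that $M$ has no direct summand in this
tube. Lemma~\ref{le:extend} then applies to $M$. It also applies to the objects
of $\C$, and this gives:
\begin{enumerate}
\item[$(*)$] Each morphism in $[\C]$ with source $X_i$ extends along $\iota$
to a morphism in $[\C]$ with source $X_{i+1}$.
\end{enumerate}

Choose $f$ with $n$ minimal. We claim that $n=1$. Otherwise $f\iota\in[\C]$,
and $(*)$ yields $g\in[\C]$ with $g\iota=f\iota$. Then $f-g$ factors through
$X_n/\iota X_{n-1}\cong X_1$, so it belongs to $[\C]$ by minimality. This
contradicts $f\notin[\C]$.

Now extend $f$ to a morphism $f_\infty\colon X_\infty\to M$. We show that it is
a pure monomorphism. Fix $n\ge1$ and a finite dimensional submodule
$Y\subseteq M$ containing $f_\infty(X_n)$, and let $u\colon X_n\to Y$ be the
induced map. It suffices to prove that the inclusion $X_n\to X_\infty$ factors
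through $u$. Indeed, for a right module $U$, each element in the kernel of
$U\otimes_Af_\infty$ comes from an element of some $U\otimes_AX_n$ that
vanishes in some $U\otimes_AY$.

We have $u|_{X_1}\notin[\C]$. So there is an indecomposable summand $Y'$ of $Y$
such that the component $v\colon X_n\to Y'$ satisfies $v|_{X_1}\notin[\C]$. In
particular $Y'\notin\C$, so $Y'$ belongs to a tube. A morphism between finite
dimensional modules that factors through one of the bimodules $B$ lies in
$[\C]$. Applying Lemma~\ref{le:lift} to $v|_{X_1}$, we see that $Y'$ and $X_1$
belong to the same tube, say $Y'=X_m$. Applying it to $v$, we get
\[v=s+c\qquad\text{with $s$ standard and $c\in[\C]$.}\]
Then $s|_{X_1}\neq0$, so $s$ is induced by an injective map $R/p^n\to R/p^m$.
After composing $v$ with an automorphism of $X_m$, we have $s=\iota^{m-n}$. By
$(*)$ we can write $c=c's$ for an endomorphism $c'\in[\C]$ of $X_m$. It is not
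invertible because $X_m\notin\C$, and therefore $1+c'$ is invertible. Thus
$\iota^{m-n}=(1+c')^{-1}v$ factors through $u$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tame}]
Given $M$, we construct a continuous chain of pure submodules $M_\alpha$,
starting with $M_0=0$ and taking unions at limit ordinals. If
$M/M_\alpha\notin\li\C$, let $M_{\alpha+1}/M_\alpha$ be a pure submodule of
$M/M_\alpha$ as in Proposition~\ref{pr:pure}. It is non-zero and has
pure-projective dimension at most one, and $M_{\alpha+1}$ is pure in $M$. The
process stops at an ordinal $\beta$ with $M/M_\beta\in\li\C$. Then
$\ppd(M/M_\beta)\le2$ by Proposition~\ref{pr:lim}. Set $M_{\beta+1}=M$ and
apply Lemma~\ref{le:filt}.
\end{proof}

\begin{exm}
For the Kronecker algebra one can take $R=k[z]$ and
$B=(R\rightrightarrows R)$, with arrows acting as $1$ and $z$. This module is a
union of preprojective modules. So $\C$ consists of the direct sums of
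preprojectives, preinjectives, and regular modules with parameter $\infty$.
The generic module $B\otimes_Rk(z)$ lies in $\li\C$. The next section shows
that its pure-projective dimension is two when $k$ is uncountable, in agreement
with \cite{BBL}.
\end{exm}

\section{Generic modules}

We now compute the pure-projective dimension of the generic member of a
rational family of modules. Here $k$ is any infinite field, and there is no
assumption on the representation type. The field $k$ acts centrally on all
bimodules.

\begin{thm}\label{th:generic}
Let $K=k(z_1,\ldots,z_d)$ be a rational function field with $d\ge1$. Let $G$ be
an $A$-$K$-bimodule that is finite dimensional over $K$ and indecomposable as an
$A$-module. Then
\[\ppd G=\min(d,t)+1.\]
\end{thm}

The proof compares $G$ with a module over $S=k[x_0,\ldots,x_d]$. Let $Q$ be the
localisation of $S$ at all non-zero homogeneous elements. We identify $z_i$
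with $x_i/x_0$, so that $Q=K[x_0,x_0^{-1}]$.

\subsection*{Homogeneous fractions}
The following lemma and its proof are essentially due to Osofsky \cite{O}. Her
result is usually stated for the field of fractions. We include the argument
because we need it for $Q$.

\begin{lem}\label{le:Osofsky}
Let $S$ be a polynomial ring in $m$ variables over $k$ and $0\le n<m$. Let
$\Sigma\subseteq S\setminus\{0\}$ be multiplicatively closed. Suppose that
$\Sigma$ contains a family $(\ell_a)_{a\in I}$ of linear forms with
$|I|\ge\aleph_n$, any $m$ members of which are linearly independent. Then
$\pd_S\Sigma^{-1}S>n$.
\end{lem}
\begin{proof}
We use induction on $n$. A non-zero module that is divisible by a non-zero
linear form does not embed into a free module. This settles the case $n=0$.

Let $n\ge1$ and suppose that $\pd_S\Sigma^{-1}S\le n$. Choose a free resolution
$F$ concentrated in degrees $0,\ldots,n$, and a basis of each term. Set
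$\kappa=\aleph_{n-1}$. We claim that there are
\begin{enumerate}
\item a multiplicatively closed set $\Sigma'\subseteq\Sigma$ of cardinality at
most $\kappa$, containing $\ell_a$ for $\kappa$ indices $a$, and
\item a subcomplex $F'\subseteq F$ spanned by basis elements,
\end{enumerate}
such that the augmentation makes $F'$ a resolution of $\Sigma'^{-1}S$.

To see this, start with $\kappa$ of the forms and no basis elements, and repeat
the following steps countably often. Enlarge $\Sigma'$ to a multiplicatively
closed set that contains denominators for the images of the selected basis
elements of $F_0$. Then select all basis elements needed to express the
boundaries of the selected ones, preimages of the fractions $1/s$ with
$s\in\Sigma'$, and preimages of generators for the cycles of the augmented
complex that lie in the span of the selected ones. Since $S$ is noetherian, a
submodule of a module with $\kappa$ generators has at most $\kappa$ generators.
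So each step adds at most $\kappa$ elements, and the union has the required
properties.

Since $m\ge2$, the $\ell_a$ are pairwise non-associated primes. There are more
than $\kappa$ of them, so one of them, say $\ell$, divides no element of
$\Sigma'$. Put $\bar S=S/(\ell)$, and let
$\bar\Sigma\subseteq\bar S\setminus\{0\}$ be the image of $\Sigma'$. The complex
$\bar S\otimes_SF$ is exact, because $\Sigma^{-1}S$ is flat and $\ell\in\Sigma$.
The complex $\bar S\otimes_SF'$ resolves $\bar\Sigma^{-1}\bar S$. Thus
$\bar S\otimes_S(F/F')$ is a complex of free $\bar S$-modules in degrees
$0,\ldots,n$ whose only homology is $\bar\Sigma^{-1}\bar S$ in degree one. Its
last differential is a split epimorphism, and therefore
\[\pd_{\bar S}\bar\Sigma^{-1}\bar S\le n-1.\]
On the other hand, $\bar S$ is a polynomial ring in $m-1$ variables, and
$\bar\Sigma$ contains a family of $\aleph_{n-1}$ linear forms, any $m-1$ of
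which are independent. This contradicts the induction hypothesis.
\end{proof}

\begin{cor}\label{co:Q}
For $S=k[x_0,\ldots,x_d]$ we have $\ppd_SQ\ge\min(d,t)+1$.
\end{cor}
\begin{proof}
Any $d+1$ of the forms $\sum_ia^ix_i$ with $a\in k$ are independent. Apply the
lemma with $n=\min(d,t)$, and use that $Q$ is flat.
\end{proof}

\subsection*{Recovering the parameters}
The field $K$ acts on $G$ by endomorphisms. The next step recovers this action
by a functor that is defined on all $A$-modules. It uses the familiar fact that
the endosubmodules of an endofinite module are subgroups of finite definition;
see \cite[\S4]{CB92}.

\begin{prop}\label{pr:Theta}
Let $G$ be as in Theorem~\ref{th:generic}. There is an additive functor
$\Theta\colon\Mod A\to\Mod S$ that preserves filtered colimits, sends finite
dimensional modules to finitely generated modules, and sends $G$ to a non-zero
direct sum of copies of $Q$.
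\end{prop}
\begin{proof}
The ring $E=\End_A(G)$ contains $K$, so $G$ has finite length over $E$. Since
$G$ is indecomposable, $E$ is local \cite[\S4]{CB92}. Choose a simple
$E$-submodule $V=Ev$ of $G$. The annihilator of $v$ is the two-sided ideal
$\rad E$. Hence
\[e(v)*z=e(z(v))\qquad(e\in E,\ z\in K)\]
defines a $K$-vector space structure on $V$. Set $z_0=1$ and $v_i=z_i(v)$ for
$0\le i\le d$.

For a finite dimensional submodule $Y\subseteq G$ containing all $v_i$ and any
$A$-module $M$, let
\[\rho_Y(M)=\{(f(v_0),\ldots,f(v_d))\mid f\in\Hom_A(Y,M)\}\subseteq M^{d+1}.\]
With respect to the original action of $K$, the $\rho_Y(G)$ are subspaces of the
finite dimensional space $G^{d+1}$, and they decrease as $Y$ grows. Choose $Y$
such that $\rho_Y(G)$ is minimal, and write $\rho=\rho_Y$. For an element of
$\rho(G)$, its preimages in the spaces $\Hom_A(Y',G)$ with $Y'\supseteq Y$ form
a directed inverse system of non-empty finite dimensional affine spaces over
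$K$. The limit of such a system is non-empty, so the element comes from an
endomorphism of $G$. This shows that
\[\rho(G)=\{(w*z_0,\ldots,w*z_d)\mid w\in V\}.\]

Let $\varphi(M)\subseteq M$ be the sum of the images of $\rho(M)$ under the
$d+1$ projections. Then $\varphi(G)=V$. Define an $S$-module
\[N(M)=(\varphi(M)\otimes_kS)\big/
\big\langle m_i\otimes x_j-m_j\otimes x_i\mid
(m_0,\ldots,m_d)\in\rho(M),\ 0\le i,j\le d\big\rangle.\]
The functor $N$ is additive, preserves filtered colimits, and sends finite
dimensional modules to finitely generated modules. Using the structure $*$ on
$V$, we get
\[N(G)=V\otimes_K\big(K[x_0,\ldots,x_d]/(z_ix_j-z_jx_i)\big)=V\otimes_KK[x_0],\]
where $x_i$ acts as $z_ix_0$. This is a non-zero direct sum of copies of the
$S$-submodule $K[x_0]$ of $Q$.

Finally, let $\bar N(M)$ be the image of $N(M)$ in $N(M)\otimes_S\Frac S$, and
form inside the latter the intersection
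\[\Theta M=\bar N(M)[x_0^{-1}]\cap\bar N(M)[x_1^{-1}].\]
Images, localisations and finite intersections commute with filtered colimits,
and hence so does $\Theta$. If $M$ is finite dimensional, then $\bar N(M)$ is
finitely generated and torsion-free, so it embeds into some $S^r$. Since
$S[x_0^{-1}]\cap S[x_1^{-1}]=S$, also $\Theta M$ embeds into $S^r$ and is
finitely generated. Inverting either $x_0$ or $x_1=z_1x_0$ in $K[x_0]$ gives
$Q$. Thus $\Theta G=V\otimes_KQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:generic}]
Proposition~\ref{pr:Theta}, Lemma~\ref{le:transfer} and Corollary~\ref{co:Q}
give
\[\ppd G\ge\ppd_SQ\ge\min(d,t)+1.\]
We have $\ppd G\le t+1$ by \cite{GJ}, so it remains to show that
$\ppd G\le d+1$.

Let $L$ be the $A\otimes_kS$-submodule of $G\otimes_KQ$ generated by a
$K$-basis of $G$. It is graded and finitely generated over $S$, so each
homogeneous component $L_n$ lies in $\mod A$. Moreover
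$L\otimes_SQ=G\otimes_KQ$, and the part of degree zero is $G$. Choose a graded
projective resolution $F$ of $Q$ over $S$ of length at most $d+1$. The terms of
the complex $(L\otimes_SF)_0$ are summands of direct sums of modules $L_n$, so
they are pure-projective. For each right $A$-module $U$, the complex
\[U\otimes_A(L\otimes_SF)_0=((U\otimes_AL)\otimes_SF)_0\]
resolves $U\otimes_AG$, because $Q$ is flat. Thus $(L\otimes_SF)_0$ is a pure
exact resolution of $G$.
\end{proof}

\section{Representation type}

In this last section the upper and lower bounds are combined, and some
consequences are drawn.

\subsection*{The trichotomy}
Let $k$ be algebraically closed. We use Drozd's tame and wild theorem
\cite{CB88,D} in its form for modules of arbitrary dimension; see
\cite[\S4]{CB91} and \cite[\S\S22, 27]{BSZ}.

\begin{thm}[Drozd, Crawley-Boevey]\label{th:Drozd}
If $A$ is not tame, then there is an $A$-$k\langle x,y\rangle$-bimodule $W$,
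free of finite rank over $k\langle x,y\rangle$, such that the functor
\[W\otimes_{k\langle x,y\rangle}-\colon\Mod k\langle x,y\rangle\lto\Mod A\]
preserves indecomposability and reflects isomorphism of indecomposables.\qed
\end{thm}

\begin{cor}\label{co:wild}
Let $A$ be wild. For each $d\ge1$ there is a generic $A$-module of
pure-projective dimension $\min(d,t)+1$.
\end{cor}
\begin{proof}
Let $K=k(z_1,\ldots,z_d)$, and let $V$ be a $K$-vector space with basis
$e_0,\ldots,e_d$. Choose distinct $a_0,\ldots,a_d\in k$, and let $x$ and $y$ act
$K$-linearly by
\[xe_i=e_ia_i\quad(i\ge0),\qquad ye_0=e_1+\cdots+e_d,\qquad
ye_i=e_0+e_iz_i\quad(i\ge1).\]
A $k$-linear endomorphism of $V$ that commutes with $x$ preserves each $e_iK$,
so it is given by maps $f_0,\ldots,f_d\in\End_k(K)$. If it also commutes with
$y$, then all $f_i$ are equal and commute with $z_1,\ldots,z_d$. Hence the
$k\langle x,y\rangle$-module $V$ has endomorphism ring $K$ and is
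indecomposable. Now Theorem~\ref{th:generic} applies to
$G=W\otimes_{k\langle x,y\rangle}V$.
\end{proof}

\begin{proof}[Proof of the theorem from the introduction]
If $A$ is of finite representation type, then each module is a direct sum of
finite dimensional modules \cite{RT}, so $\pgldim A=0$. In every case
$\pgldim A\le t+1$ by \cite{GJ}. For wild $A$, equality follows from
Corollary~\ref{co:wild}.

Let $A$ be tame and of infinite representation type. Then
$\pgldim A\le\min(t,1)+1$ by Theorem~\ref{th:tame}. There exists a generic
module \cite[Theorem~4.5]{CB91}, and it is of the form $B\otimes_Rk(z)$ by
Theorem~\ref{th:CB}. It has pure-projective dimension $\min(t,1)+1$ by
Theorem~\ref{th:generic}.
\end{proof}

For $t\le1$ the tame and the wild value coincide. For larger fields we obtain
the following characterisation. Recall that the points of the Ziegler spectrum
are the indecomposable pure-injective modules, and that these include the
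generic modules.

\begin{cor}
Let $k$ be algebraically closed with $|k|\ge\aleph_2$. The following are
equivalent:
\begin{enumerate}
\item $A$ is tame (possibly of finite representation type);
\item $\pgldim A\le2$;
\item $\ppd X\le2$ for each point $X$ of the Ziegler spectrum of $A$;
\item the functor category $\Mod(\mod A)$ has global dimension at most four.
\end{enumerate}
\end{cor}
\begin{proof}
(1) $\Rightarrow$ (2) is Theorem~\ref{th:tame}, and (2) $\Rightarrow$ (3) is
trivial.

(3) $\Rightarrow$ (1): Apply Corollary~\ref{co:wild} with $d=2$.

(2) $\Leftrightarrow$ (4): Take $\C=\mod A$. As in the proof of
Proposition~\ref{pr:countable}, each functor has flat dimension at most two, so
its second syzygy is of the form $H_M$. Conversely, each $H_M$ is a second
syzygy. It remains to use $\pd H_M=\ppd M$.
\end{proof}

\subsection*{Perfect fields}
Let $k$ be arbitrary, with algebraic closure $\bar k$, and set
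$\bar A=\bar k\otimes_kA$. The number $t$ is the same for $k$ and $\bar k$.

\begin{cor}\label{co:perfect}
We have $\pgldim A\le\pgldim\bar A$, with equality if $k$ is perfect.
\end{cor}
\begin{proof}
A finite dimensional $\bar A$-module has the form $\bar k\otimes_{k'}Y$ for a
finite extension $k'/k$ and a finite dimensional $k'\otimes_kA$-module $Y$. Over
$A$, it is a direct sum of copies of $Y$. Thus Lemma~\ref{le:transfer} applies
to restriction of scalars. Each $A$-module $M$ is a summand of the restriction
of $\bar k\otimes_kM$, and the inequality follows.

Now let $k$ be perfect. We may assume that $\bar A$ is of infinite
representation type. We have seen that $\pgldim\bar A$ is the supremum of the
numbers $\ppd G$, where $G$ runs through the $\bar A$-modules as in
Theorem~\ref{th:generic}. The action of $A$ on such a module is given by
finitely many matrices over $\bar k(z_1,\ldots,z_d)$. Hence
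$G=\bar k\otimes_{k'}G'$ for a finite extension $k'/k$ and a
$k'\otimes_kA$-module $G'$. Since $k'/k$ is separable, $G$ is a summand of
$\bar k\otimes_kG'$. Lemma~\ref{le:transfer}, applied to extension of scalars,
gives $\ppd_{\bar A}G\le\ppd_AG'$.
\end{proof}

\subsection*{Group algebras}
Let $k$ be an uncountable perfect field of characteristic $p>0$, and let
$\Gamma$ be a finite group with Sylow $p$-subgroup $P$. The representation type
of $\bar k\Gamma$ was determined by Bondarenko and Drozd \cite{BD}. Together
with Corollary~\ref{co:perfect}, their list gives
\[\pgldim k\Gamma=\begin{cases}
0&\text{if $P$ is cyclic,}\\
2&\text{if $P$ is dihedral, semidihedral or generalised quaternion,}\\
t+1&\text{otherwise.}
\end{cases}\]
Here the Klein four group counts as dihedral.

\end{document}
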